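\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sub}{sub}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{On short witnesses against $k$-piecewise testability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A language is $k$-piecewise testable ($k$-PT) if the membership of a word depends only on its subwords of length at most $k$. Masopust and Thomazo proved that, for every fixed $k$, deciding whether a minimal DFA recognizes a $k$-PT language is in co-NP. We derive this theorem from a single application of the pigeonhole principle. The proof needs no structure theory of piecewise testable languages, and the length of the certificate is bounded independently of the number of states. We also give a short proof of their tight bound $\binom{k+n}{k}-1$ on the depth of the minimal DFA of a $k$-PT language over $n$ letters.
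\end{abstract}

\end{frontmatter}

\section{Introduction}
  A language over an alphabet $\Sigma$ is {\em $k$-piecewise testable} ($k$-PT) if it can be built by boolean operations from the languages
  \[
    \Sigma^* a_1 \Sigma^* \cdots \Sigma^* a_m \Sigma^*
  \]
  with $0\le m\le k$ and $a_1,\ldots,a_m\in\Sigma$. It is {\em piecewise testable} (PT) if this holds for some $k$. The notion is due to Simon~\cite{Simon72}. For a fixed $k\ge 0$, we consider the following problem, in which the alphabet is part of the input.
  \begin{itemize}[leftmargin=*]
    \itemsep0pt
    \item[] \textsc{Name: $k$-PiecewiseTestability}
    \item[] \textsc{Input:} a minimal DFA $\A$
    \item[] \textsc{Question:} is $L(\A)$ a $k$-PT language?
  \end{itemize}

\paragraph{Earlier Work}
  Masopust and Thomazo~\cite[Theorem~1]{MT} placed the problem in co-NP. Their certificate is a pair of words that have the same subwords of length at most $k$ and reach different states. To make it short, they proceed in four steps. They test that the language is PT, which ensures that the automaton is partially ordered. They delete from both words the letters that create no new subword. They invoke Simon's theorem that two equivalent words have a common equivalent superword~\cite[Theorem~6.2.6]{SS}. Finally, they shorten the superword, using an embedding and the partial order. The resulting words have length at most $k|\Sigma|^k$ plus the depth of $\A$.

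  The co-NP bound can also be derived from the independent work of Hofman and Martens~\cite{HM} on separability, by a proof omitted from their conference paper. Kl\'ima, Kunc and Pol\'ak~\cite{KKP} showed that the problem is co-NP-complete for $k\ge 4$, and that it stays in co-NP if $k$ is part of the input.\footnote{For these two works we rely on the account in~\cite{M16}. We have seen neither the omitted proof nor the manuscript~\cite{KKP}.} Both~\cite{MT} and~\cite{KKP} determine the largest possible depth of the minimal DFA of a $k$-PT language over $n$ letters. In~\cite{MT}, this is done by two inductions on $k$ and $n$, one for each inequality, and by solving the resulting recurrence.

\paragraph{Our Contribution}
  We prove the co-NP theorem of~\cite{MT} (Theorem~\ref{thmconp}) using only the second of its four steps, applied to one letter. The observation is that if deleting a redundant letter changes the state reached, then the two prefixes ending just before and just after that letter already form a short certificate. The PT test, the superword theorem and the second shortening thus disappear. Nor do we pump loops in the automaton, so the number of states never enters the bound. The PSPACE upper bound for NFAs follows at once (Corollary~\ref{corNFA}).

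  Independently of this, we reprove the tight bound on the depth (Theorem~\ref{thmdepth}). We attach to every word a counter with $\binom{k+n}{k}$ possible values, and read both the bound and its tightness off the rule that updates the counter.

  The two theorems are known, and our contribution is their proofs. We do not revisit the hardness results, the finer analysis of $k\le 3$ in~\cite{MT}, or the case where $k$ is part of the input.

\section{Preliminaries and Definitions}
  A DFA is written $\A=(Q,\Sigma,\cdot,i,F)$. Its transition function is total, and $qw$ is the state reached from $q$ by reading $w$. It is {\em minimal} if every state is reachable from $i$ and different states accept different languages. Its {\em depth} is the largest number of transitions on a {\em simple} path, that is, on a path that repeats no state.

  A word $z$ is a {\em subword} of $w$ if it results from $w$ by deleting zero or more letters. Let $\sub_k(w)$ be the set of subwords of $w$ of length at most $k$. This set always contains the empty word $\eps$. We write $u\sim_k v$ if $\sub_k(u)=\sub_k(v)$. For a letter $a$ and $k\ge 1$, we have
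  \begin{equation}\label{eqsub}
    \sub_k(wa)=\sub_k(w)\cup\sub_{k-1}(w)\,a\,.
  \end{equation}
  Consequently, $u\sim_k v$ implies $uy\sim_k vy$ for every word $y$. For $k=0$ this is trivial.

  A {\em witness} for a DFA $\A$ is a pair of words $(u,v)$ such that $u\sim_k v$ and $iu\neq iv$. We include the proof of the following standard fact for completeness.

  \begin{fact}[\cite{Simon72}]\label{factW}
    The language of a minimal DFA $\A$ is $k$-PT if and only if $\A$ has no witness.
  \end{fact}
  \begin{proof}
    The $\sim_k$ classes are the atoms of the finite boolean algebra of $k$-PT languages, so a language is $k$-PT exactly if it is a union of classes. If there is no witness, then $L(\A)$ is such a union. Conversely, let $L(\A)$ be such a union and let $u\sim_k v$. Since $uy\sim_k vy$ for all $y$, the states $iu$ and $iv$ accept the same words, and are equal by minimality.
  \qed\end{proof}

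\section{Complexity for DFAs}
  This section contains the whole proof of the main theorem.

  \begin{theorem}[\cite{MT}]\label{thmconp}
    For every fixed $k\ge 0$, the problem \textsc{$k$-PiecewiseTestability} is in co-NP.
  \end{theorem}

  Let $N=1+|\Sigma|+\cdots+|\Sigma|^k$ be the number of words of length at most $k$.

  \begin{lemma}\label{lemshort}
    If a DFA has a witness, then it has one in which both words have length at most $N$.
  \end{lemma}
  \begin{proof}
    Take a witness $(u,v)$ with $|u|+|v|$ minimal. We are done unless one of the words, say $u$, is longer than $N$. Then the sets $\sub_k(x)$, for the $N+1$ shortest prefixes $x$ of $u$, form a chain of nonempty subsets of an $N$-element set, so two consecutive ones coincide. That is, $u=xay$ for a letter $a$, with $x\sim_k xa$ and $|xa|\le N$. If $ix=ixa$, then $ixy=iu$ and $xy\sim_k u$, so $(xy,v)$ is a shorter witness, which is impossible. Hence $ix\ne ixa$, and $(x,xa)$ is the required witness.
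  \qed\end{proof}

  \begin{proof}[of Theorem~\ref{thmconp}]
    By Fact~\ref{factW} and Lemma~\ref{lemshort}, the language $L(\A)$ is not $k$-PT if and only if there is a witness $(u,v)$ with $|u|,|v|\le N$. To verify such a pair, run $\A$ on both words, and test by a left-to-right scan which of the $N$ words of length at most $k$ are subwords of $u$ and which are subwords of $v$. Since $k$ is fixed, $N$ is polynomial in the size of $\A$, and so is the time of the verification.
  \qed\end{proof}

  The chain of subword sets is taken from~\cite[Lemma~3]{MT}. What we add is the alternative outcome $(x,xa)$. It is an instance of a familiar principle, used for example in conformance testing~\cite{Chow}: to check that one DFA maps onto another, it is enough to reach each of its states by a short word and to try one more letter. Here the first DFA is the one whose states are the $\sim_k$ classes.

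\section{Complexity for NFAs}
  The number $N$ is unaffected by determinization, so words of polynomial length suffice for NFAs as well.

  \begin{corollary}[\cite{MT}]\label{corNFA}
    For every fixed $k\ge 0$, whether the language of an NFA is $k$-PT can be decided in PSPACE.
  \end{corollary}
  \begin{proof}
    Let $Iu$ be the set of states that the NFA can reach from its initial states by reading $u$. Two words $u$ and $v$ reach the same state of the minimal DFA exactly if the NFA accepts the same language from $Iu$ as from $Iv$. This is an instance of NFA equivalence, which is in PSPACE~\cite{SM}. By Fact~\ref{factW} and Lemma~\ref{lemshort}, it suffices to perform this test, reusing space, for all pairs $u\sim_k v$ with $|u|,|v|\le N$.
  \qed\end{proof}

\section{The Tight Bound on the Depth of Minimal DFAs}
  Let $|\Sigma|=n\ge 1$. For a word $w$ and $0\le j\le k$, put
  \[
    S_j(w)=\{a\in\Sigma \mid wa\sim_j w\}
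    \qquad\text{and}\qquad
    d(w)=\bigl(|S_1(w)|,\ldots,|S_k(w)|\bigr)\,.
  \]
  Since $\Sigma=S_0(w)\supseteq S_1(w)\supseteq\cdots\supseteq S_k(w)$, the {\em counter} $d(w)$ belongs to the set of integer vectors
  \[
    V=\{(d_1,\ldots,d_k)\mid n\ge d_1\ge\cdots\ge d_k\ge 0\}\,,
    \qquad\text{where}\qquad |V|=\binom{k+n}{k}\,.
  \]
  We order $V$ lexicographically. Its least element is $d(\eps)=(0,\ldots,0)$. By~\eqref{eqsub}, for $j\ge 1$,
  \begin{equation}\label{eqS}
    b\in S_j(w) \quad\text{if and only if}\quad \sub_{j-1}(w)\,b\subseteq\sub_j(w)\,.
  \end{equation}
  Thus $d(w)$ depends only on the $\sim_k$ class of $w$. In particular, appending a letter of $S_k(w)$ leaves the counter unchanged. Every other letter increases it, in the following way.

  \begin{lemma}\label{lemcounter}
    Let $d(w)=(d_1,\ldots,d_k)$, and let $a\in S_{j-1}(w)\setminus S_j(w)$, where $1\le j\le k$. Then
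    \[
      d(wa)=(d_1,\ldots,d_{j-1},\,d_j+1,\,0,\ldots,0)\,.
    \]
  \end{lemma}
  \begin{proof}
    Appending $a$ does not change $\sub_0,\ldots,\sub_{j-1}$, and it adds to $\sub_j$ precisely the missing words of $\sub_{j-1}(w)\,a$, all of which end with $a$. By~\eqref{eqS}, the sets $S_1,\ldots,S_{j-1}$ stay the same and $S_j(wa)=S_j(w)\cup\{a\}$. Now let $z$ be one of the added words and let $b$ be any letter. Then $zb$ is a subword of $wab$. It is not a subword of $wa$, because $z$ is not a subword of $w$. As $|zb|\le j+1$, the set $S_h(wa)$ is empty for all $h>j$.
  \qed\end{proof}

  The sets $S_j(w)$ record Simon's right distances $\max\{j\mid w\sim_j wa\}$, see~\cite{Simon72,PSVV}, and the lemma is a form of the rule by which Fleischer and Kufleitner~\cite[Algorithm~1]{FK} update these numbers. The point of writing it in terms of $d(w)$ is that the rule then moves upwards in $V$, and can always move by exactly one position.

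  \begin{theorem}[\cite{KKP,MT}]\label{thmdepth}
    For $k\ge 0$ and $n\ge 1$, the maximum depth of a minimal DFA of a $k$-PT language over $n$ letters is exactly $\binom{k+n}{k}-1$.
  \end{theorem}
  \begin{proof}
    Let $\A$ be the minimal DFA of a $k$-PT language. If $iwa\neq iw$, then $a\notin S_k(w)$ by Fact~\ref{factW}, and $d(wa)>d(w)$ by Lemma~\ref{lemcounter}. The counter never decreases, so a path from $i$ changes its state at most $|V|-1$ times. Since all states are reachable, the depth is at most $|V|-1$. Moreover, no cycle contains two different states, since it could be traversed arbitrarily often.

    For tightness, let $d(w)=(d_1,\ldots,d_k)\neq(n,\ldots,n)$ and put $d_0=n$. Take the largest $j$ with $d_j<d_{j-1}$ and a letter $a\in S_{j-1}(w)\setminus S_j(w)$. Any vector of $V$ larger than $d(w)$ is nonincreasing, so it first exceeds $d(w)$ at an index $h$ with $d_h<d_{h-1}$, and hence $h\le j$. By Lemma~\ref{lemcounter}, such a vector is at least $d(wa)$. Therefore, $d(wa)$ is the immediate successor of $d(w)$ in $V$.

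    Starting from $\eps$, we obtain in this way a word of length $|V|-1$ whose prefixes have pairwise different counters, and thus lie in pairwise different $\sim_k$ classes. As in~\cite{MT}, let $L$ be the union of the classes of its prefixes of even length. Then $L$ is $k$-PT. In the minimal DFA of $L$, the path of this word alternates between accepting and rejecting states. No cycle contains two different states, so the path is simple.
  \qed\end{proof}

  \begin{example}
    For $k=2$ and $\Sigma=\{a,b\}$, the word $aabab$ takes the counter through all six values:
    \[
      (0,0)\xrightarrow{a}(1,0)\xrightarrow{a}(1,1)\xrightarrow{b}(2,0)\xrightarrow{a}(2,1)\xrightarrow{b}(2,2)\,.
    \]
  \end{example}

  We close with two consequences.
  \begin{enumerate}
    \item The counter cannot increase $|V|$ times, so among the $|V|+1$ shortest prefixes of a sufficiently long word, two consecutive ones are $\sim_k$-equivalent. Lemma~\ref{lemshort} therefore holds, with the same proof, for $\binom{k+n}{k}$ in place of $N$.

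    \item For $n=k\ge 1$, the minimal DFA of the language $L$ above has depth $\binom{2k}{k}-1\ge 2^k-1$. This depth exceeds the maximum allowed by Theorem~\ref{thmdepth} for $(k-1)$-PT languages over $k$ letters, so $L$ is $k$-PT but not $(k-1)$-PT. We thus recover the exponential gap between the least $k$ and the depth of the minimal DFA. The example given for it in~\cite{MT} has the additional property of being accepted by an NFA of depth $k-1$.
  \end{enumerate}

\end{document}
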